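\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MDA}{\mathrm{MDA}}
\newcommand{\inP}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title[Mean Excess Plots]{Sharp Limit Theorems for Mean Excess Plots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean excess plot of the $k$ largest observations converges to a line of slope $\xi/(1-\xi)$, $\xi<1$, if and only if the distribution is in the maximal domain of attraction with index $\xi$. We prove this with no moment condition, for one sequence $k$ at a time, and for dependent data. For continuous distributions we show that every weak limit of the plot lies on a line. We also give exact conditions for almost sure convergence in the heavy tailed case and for consistency of the least squares slope.
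\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ have distribution function $F$, tail $\bar F=1-F$ and right end point $x_F$. Peaks over threshold modeling approximates the excess distribution
\[
F_u(x)=P[X-u\le x\mid X>u]
\]
at a high level $u$ by a generalized Pareto distribution (GPD),
\[
G_{\xi,\beta}(x)=1-(1+\xi x/\beta)_+^{-1/\xi},\qquad x\ge0,
\]
where $\beta>0$ and $G_{0,\beta}(x)=1-e^{-x/\beta}$. The approximation is valid exactly when $F$ is in the maximal domain of attraction of the extreme value law with index $\xi$, which we write as $F\in\MDA(\xi)$.

For a GPD with $\xi<1$, the mean excess (ME) function $M(u)=E[X-u\mid X>u]$ is linear with slope
\[
\gamma:=\frac{\xi}{1-\xi}\in(-1,\infty).
\]
This is the basis of the diagnostic of \citet{DS90}. From data $X_1,\dots,X_n$ with order statistics $X_{(1)}\ge\dots\ge X_{(n)}$ one computes
\[
\hat M(u)=\frac{\sum_{i=1}^n(X_i-u)_+}{\#\{i\le n:X_i>u\}},
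\]
plots the points $(X_{(i)},\hat M(X_{(i)}))$, and looks for a line. We set $\hat M(u)=0$ for $u\ge X_{(1)}$.

\citet[Theorem 3.2]{GR10} proved that if the data are iid, $F\in\MDA(\xi)$ with $0<\xi<1$, and $k=k_n\to\infty$ with $k/n\to0$, then
\begin{equation}\label{eq:GR}
\cS_n:=\frac1{X_{(k)}}\big\{\big(X_{(i)},\hat M(X_{(i)})\big):2\le i\le k\big\}\inP\cS:=\{(t,\gamma t):t\ge1\}
\end{equation}
as random closed sets. They gave analogues for $\xi\le0$ and left three questions open: whether the converse holds, whether independence can be replaced by consistency of the tail empirical measure, and whether the least squares slope of the plot is consistent.

The closest later work is \citet{GR11}, which gives partial converses for iid data in the spirit of the theorem of \citet{M82} on the Hill estimator. These converses use only the leftmost point of the plot, and they require convergence for \emph{every} intermediate sequence $k$. In addition, a moment of order $1+\epsilon$ is assumed when $\xi>0$. When $\xi<0$, the sample maximum in the normalization is replaced by a constant. When $\xi=0$, a finite mean is assumed and the random scale is replaced by a slowly varying function of $n/k$. In another direction, \citet{DG13,DG16} obtain fluctuation limits and confidence bands for iid data under second order conditions.

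We answer all three questions. For every $\xi<1$ and any one nondecreasing sequence $k$, the plot converges to the line if and only if $F\in\MDA(\xi)$. Nothing is assumed about $F$, and the data need only have a consistent empirical tail. We also identify exactly the sequences $k$ for which this equivalence holds. The least squares slope is consistent if and only if $\xi\le1/2$ or the number of top points left out of the fit tends to infinity.

Two further results go beyond these questions. First, linearity of the limit need not be assumed. If $F$ is continuous, any weak limit of the plot lies on a line, and apart from the slopes $-1$ and $\infty$ the existence of a limit forces $F$ into a domain of attraction. Second, we give a series criterion which is necessary and sufficient for \eqref{eq:GR} to hold almost surely.

Section \ref{sec:back} collects background. Section \ref{sec:main} contains the results on the plot, and Section \ref{sec:LS} treats the least squares slope.

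\section{Background}\label{sec:back}

\subsection{Convergence of closed sets}
Let $\cF$ be the space of closed subsets of $\mathbb R^2$ with the Fell topology. It is compact and metrizable. We have $A_n\to A$ if and only if every point of $A$ is a limit of points $x_n\in A_n$ and every limit of points $x_{n_j}\in A_{n_j}$ along a subsequence belongs to $A$; see \citet{Mat75}. We pass from implications between deterministic limits to implications between limits in probability by the usual subsequence argument. The abbreviation w.h.p.\ means ``with probability tending to one''.

\subsection{Domains of attraction}
Put $Q(s)=F^{\leftarrow}(1-s)$ and $b(t)=Q(1/t)$, so that $Q(s)\le x$ if and only if $\bar F(x)\le s$. Let $\phi_\xi(x)=(x^\xi-1)/\xi$, with $\phi_0=\log$. We use the following facts from \citet[Theorem 1.1.6, Lemma 1.2.9 and Theorem B.2.18]{dHF06}. If $F\in\MDA(\xi)$, there is a positive function $a\in RV_\xi$ such that, as $t\to\infty$,
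\begin{gather}
t\bar F\big(b(t)+a(t)x\big)\to(1+\xi x)^{-1/\xi}\qquad\text{if }1+\xi x>0,\label{eq:tail}\\
\sup_{x\ge1}x^{-p}\Big|\frac{b(tx)-b(t)}{a(t)}-\phi_\xi(x)\Big|\to0\qquad\text{if }p>\max(\xi,0).\label{eq:unif}
\end{gather}
If $\xi>0$, then $a(t)\sim\xi b(t)$. If $\xi<0$, then $x_F<\infty$ and $a(t)\sim-\xi(x_F-b(t))$. For $\xi>0$, $F\in\MDA(\xi)$ is equivalent to $\bar F\in RV_{-1/\xi}$. Potter's bounds and Karamata's theorem can be found in Appendix B of the same book.

By the theorem of \citet{BdH74} and \citet{P75}, a distribution with no atom at $x_F$ belongs to $\MDA(\xi)$ if and only if
\begin{equation}\label{eq:PBdH}
\Delta_\xi(u):=\inf_{\beta>0}\sup_{x\ge0}|F_u(x)-G_{\xi,\beta}(x)|\to0\qquad\text{as }u\uparrow x_F.
\end{equation}

\subsection{Miscellany}\label{subsec:misc}
The variables $X_1,X_2,\dots$ have common distribution $F$, and they are independent only where we say so. The positive integers $k=k_n$ always satisfy $k\to\infty$ and $k/n\to0$. Write
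\[
N_n(x)=\#\{i\le n:X_i>x\},\qquad T_n(x)=\frac{N_n(x)}k,\qquad \tau_n(x)=ET_n(x)=\frac nk\bar F(x).
\]
Note that $x\ge X_{(k)}$ if and only if $T_n(x)<1$. In place of independence we assume
\begin{equation}\label{eq:T}
\rho_n:=\sup_{x\in\mathbb R}\big|T_n(x)\wedge2-\tau_n(x)\wedge2\big|\inP0 .
\end{equation}

This holds for every iid sequence, whatever $F$ and $k$ are. Indeed, write $X_i=Q(V_i)$ with $V_i$ uniform. Then $T_n=f_n\circ\tau_n$, where $f_n(s)=k^{-1}\#\{i\le n:V_i<sk/n\}$. Chebyshev's inequality gives $f_n(s)\inP s$, and monotonicity makes this uniform on $[0,2]$. The same argument applies to pairwise independent or finitely dependent $V_i$.

For $F\in\MDA(\xi)$, condition \eqref{eq:T} follows by monotonicity from consistency of the tail empirical measure, that is, from
\[
T_n\big(b(n/k)+a(n/k)x\big)\inP(1+\xi x)^{-1/\xi},\qquad 1+\xi x>0.
\]
\citet{RS98} verify such consistency for several time series models.

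Finally, suppose that $k$ is nondecreasing, and let $n(t)$ be the least $n$ with $k_n/n\le t$. For $n=n(t)$ we have $k_n\ge k_{n-1}>t(n-1)$. Hence
\begin{equation}\label{eq:nt}
n(t)\to\infty\qquad\text{and}\qquad t\ge k_{n(t)}/n(t)\sim t\qquad\text{as }t\downarrow0.
\end{equation}

\section{Mean Excess Plots}\label{sec:main}

One normalization serves for all values of $\xi$. Put $\sigma_n=\hat M(X_{(k)})$ and
\[
\cP_n:=\frac1{\sigma_n}\big\{\big(X_{(i)}-X_{(k)},\hat M(X_{(i)})\big):2\le i\le k\big\}.
\]
This moves the leftmost point to $(0,1)$ and preserves slopes. For $\xi<1$ let
\[
\cL_\xi:=\{(x,1+\gamma x):x\ge0,\ 1+\gamma x\ge0\},\qquad h_\xi(x):=(1+\gamma x)_+^{-1/\xi},
\]
with $h_0(x)=e^{-x}$. Thus $h_\xi$ is the tail of the GPD with shape $\xi$ and mean one. Its right end point is $r_\xi=-1/\gamma$ if $\xi<0$, and $r_\xi=\infty$ otherwise.

\subsection{Recovering the excesses from the plot}
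Let $Z_i=(X_{(i)}-X_{(k)})/\sigma_n$ and $\theta_n=T_n(X_{(k)})<1$. For $x\ge0$ define
\[
H_n(x)=\frac{T_n(X_{(k)}+\sigma_nx)}{\theta_n},\qquad
\mu_n(x)=\frac{\hat M(X_{(k)}+\sigma_nx)}{\sigma_n},\qquad w_n(x)=x+\mu_n(x).
\]
If $\sigma_n=0$ we set $\cP_n=\emptyset$ and $H_n\equiv0$. Otherwise $H_n$ is the empirical tail of the positive $Z_i$, it satisfies $H_n(0)=\int_0^\infty H_n=1$, and $\cP_n$ consists of the points $(Z_i,\mu_n(Z_i))$.

For $x<Z_1$, $w_n(x)$ is the average of the $Z_j$ that exceed $x$. So $w_n$ is nondecreasing, it is constant between consecutive $Z_i$, and $1\le w_n\le Z_1$ on $[0,Z_1]$. Put $I_n(x)=1-\int_0^xH_n$. On $[0,Z_1)$ we have
\begin{equation}\label{eq:inv}
\mu_n(x)=\frac{I_n(x)}{H_n(x)},\qquad\text{and hence}\qquad
H_n(x)=\frac1{\mu_n(x)}\exp\Big\{-\int_0^x\frac{dy}{\mu_n(y)}\Big\}.
\end{equation}
This is the classical inversion formula for mean residual life; see \citet{HW81}. We apply it to the sample rather than to $F$, which is why no moment condition will be needed.

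\begin{lemma}\label{lem:det}
Let $\xi<1$ and consider any nonrandom sequence of data sets.
\begin{enumerate}[(i)]
\item If $\cP_n\to\cL_\xi$, then $H_n\to h_\xi$ uniformly on $[0,\infty)$.
\item If $H_n\to h_\xi$ uniformly and $\limsup Z_1\le r_\xi$, then $\cP_n\to\cL_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<x<r_\xi$. For small $\delta$, the two points of $\cL_\xi$ with abscissae $x\pm\delta$ are limits of points of $\cP_n$. As $w_n$ is nondecreasing, it follows that $w_n(x)\to x+1+\gamma x$. This also holds at $x=0$, and by monotonicity it holds locally uniformly on $[0,r_\xi)$. Now \eqref{eq:inv} gives $H_n\to h_\xi$ on $[0,r_\xi)$. The $H_n$ are monotone and $h_\xi$ decreases continuously to $0$, so the convergence is uniform on $[0,\infty)$.

(ii) By \eqref{eq:inv}, $\mu_n(x)\to1+\gamma x$ locally uniformly on $[0,r_\xi)$. Since $h_\xi$ is strictly decreasing there, each open subinterval eventually contains some $Z_i$ with $2\le i\le k$. Hence every point of $\cL_\xi$ is a limit of points of $\cP_n$, and every subsequential limit with abscissa below $r_\xi$ lies in $\cL_\xi$. If $r_\xi<\infty$, any other subsequential limit has abscissa $r_\xi$. Its ordinate is $0$, because $0\le\mu_n(Z_i)\le Z_1-Z_i$.
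\end{proof}

\subsection{Linear limits}
The converse depends on the following condition on $k$:
\begin{equation}\label{eq:G}
\text{for some $C>1$ and all small $t$, the interval $[t,Ct]$ contains some $k_n/n$.}
\end{equation}
By \eqref{eq:nt}, every nondecreasing $k$ satisfies it.

\begin{theorem}\label{thm:main}
Let $\xi<1$ and assume \eqref{eq:T}.
\begin{enumerate}[(i)]
\item If $F\in\MDA(\xi)$, then $\cP_n\inP\cL_\xi$ in $\cF$.
\item If $k$ satisfies \eqref{eq:G} and $\cP_n\inP\cL_\xi$, then $F\in\MDA(\xi)$.
\item If $k$ does not satisfy \eqref{eq:G}, there is a continuous $F$, in no maximal domain of attraction, whose iid samples satisfy $\cP_n\inP\cL_\xi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) confirms the conjecture on dependent data in the concluding section of \citet{GR10}, for $\xi<1$ and without using stationarity. For iid data and nondecreasing $k$, both \eqref{eq:T} and \eqref{eq:G} are automatic. In that case (i) and (ii) give an equivalence with no side condition.
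\end{remark}

\begin{proof}
(i) Put $b_n=b(n/k)$, $c_n=a(n/k)/(1-\xi)$ and $g_n(x)=\tau_n(b_n+c_nx)$. Extend $h_\xi$ by its formula to $[-\delta,\infty)$, where $\delta>0$ is so small that $h_\xi(-\delta)<2$. Then
\begin{equation}\label{eq:three}
g_n\to h_\xi\ \text{ on }[-\delta,\infty),\qquad\int_0^\infty g_n\to1,\qquad\frac{x_F-b_n}{c_n}\to r_\xi\ \text{ if }\xi<0.
\end{equation}
The first statement is \eqref{eq:tail}, and the third was recalled after \eqref{eq:unif}. The second follows from \eqref{eq:unif} with $p<1$, since
\[
\int_0^\infty g_n=\int_0^1\frac{b(n/(ks))-b_n}{c_n}\,ds\qquad\text{and}\qquad\int_0^1\phi_\xi(1/s)\,ds=\frac1{1-\xi}.
\]
The rest of the proof uses only \eqref{eq:three} and \eqref{eq:T}.

Let $\hat g_n(x)=T_n(b_n+c_nx)$. By \eqref{eq:T} and monotonicity, $\hat g_n\inP h_\xi$ uniformly on $[-\delta,\infty)$. Since $h_\xi$ decreases strictly through the value $1$ at $0$, we get $z_n:=(X_{(k)}-b_n)/c_n\inP0$. Next,
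\[
E\int_K^\infty\hat g_n=\int_K^\infty g_n\to\int_K^\infty h_\xi ,
\]
and the limit is small for large $K$. Markov's inequality now gives $\int_{z_n}^\infty\hat g_n\inP1$. Therefore
\[
\frac{\sigma_n}{c_n}=\frac{\int_{z_n}^\infty\hat g_n}{\hat g_n(z_n)}\inP1,\qquad
H_n(x)=\frac{\hat g_n(z_n+x\sigma_n/c_n)}{\hat g_n(z_n)}\inP h_\xi(x),
\]
uniformly in $x\ge0$. If $\xi<0$, then also $Z_1\le(x_F-X_{(k)})/\sigma_n\inP r_\xi$. Lemma \ref{lem:det}(ii) applies.

(ii) By Lemma \ref{lem:det}(i),
\begin{equation}\label{eq:Hconv}
\sup_{x\ge0}|H_n(x)-h_\xi(x)|\inP0 .
\end{equation}
We deduce \eqref{eq:PBdH} from \eqref{eq:Hconv}. If $F$ had an atom at $x_F$, then $\tau_n\ge2$ on $(-\infty,x_F)$ for large $n$. By \eqref{eq:T} we would have $X_{(k)}=x_F$ and $H_n\equiv0$ w.h.p. So there is no such atom, and $\bar F(v)\to0$ as $v\uparrow x_F$.

Fix $0<\epsilon<1/(4C)$. For $v<x_F$ near $x_F$, use \eqref{eq:G} to choose $n$ with
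\[
\frac1{2C}\le\tau_n(v)\le\frac12 .
\]
This $n$ tends to infinity as $v\uparrow x_F$. So for $v$ near $x_F$ there is an outcome for which $\rho_n\le\epsilon$ and $\sup|H_n-h_\xi|\le\epsilon$. Fix one. Then $T_n(v)<1$, so $v=X_{(k)}+\sigma_ny$ for some $y\ge0$. The function $R(x)=\tau_n(X_{(k)}+\sigma_nx)$ satisfies $|R-\theta_nh_\xi|\le2\epsilon$ on $[0,\infty)$, and $R(y)\ge1/(2C)$. Hence $h_\xi(y)>0$, and for all $z\ge0$,
\[
\Big|\frac{\bar F(v+\sigma_nz)}{\bar F(v)}-h_\xi\Big(\frac z{1+\gamma y}\Big)\Big|
=\Big|\frac{R(y+z)}{R(y)}-\frac{h_\xi(y+z)}{h_\xi(y)}\Big|\le\frac{4\epsilon}{R(y)}\le8C\epsilon .
\]
Thus $\Delta_\xi(v)\le8C\epsilon$ for all $v$ near $x_F$, which proves \eqref{eq:PBdH}.

(iii) Since \eqref{eq:G} fails, there are $s_j\in(0,1/4)$ with $s_{j+1}\le s_j/(j+4)$ such that $[s_j/j,js_j]$ contains no $k_n/n$. Define a homeomorphism $\psi$ of $[0,1]$ by
\[
\psi(s_jt)=s_j\big(1+(t-1)^2\big),\qquad1\le t\le2,\ j\ge1,
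\]
and $\psi(s)=s$ elsewhere. Note that $\psi(s)\le s$. Let $\bar F=\psi\circ h_\xi$ on $[0,\infty)$.

Define $b_n$ by $h_\xi(b_n)=k/n$, and let $c_n=1+\gamma b_n$. Then
\[
g_n(x)=\tau_n(b_n+c_nx)=\frac nk\,\psi\Big(\frac kn\,h_\xi(x)\Big)\le h_\xi(x).
\]
For each fixed $x$, the choice of the $s_j$ gives equality for all large $n$. If $\xi<0$, then $(x_F-b_n)/c_n=r_\xi$. So \eqref{eq:three} holds, and the proof of (i) gives $\cP_n\inP\cL_\xi$.

Now define $u_j$ by $h_\xi(u_j)=4s_j$. The functions $\bar F(u_j+(1+\gamma u_j)x)/\bar F(u_j)$ converge to a continuous tail which differs from $h_\xi(x)$ exactly where $1/4<h_\xi(x)<1/2$. This is not a GPD tail. By \eqref{eq:PBdH} and convergence of types, $F$ is in no maximal domain of attraction.
\end{proof}

The same equivalence holds for the three normalizations of \citet{GR10}. A plot whose normalization vanishes is taken to be empty.

\begin{corollary}\label{cor:GR}
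Assume \eqref{eq:T} and \eqref{eq:G}, and let
\[
\mathcal A_n=\big\{\big(X_{(i)}-X_{(k)},\hat M(X_{(i)})\big):2\le i\le k\big\}.
\]
Then $F\in\MDA(\xi)$ is equivalent to
\begin{enumerate}[(i)]
\item $\cS_n\inP\cS$, if $0<\xi<1$;
\item $(X_{(1)}-X_{(k)})^{-1}\mathcal A_n\inP\{(t,\gamma(t-1)):0\le t\le1\}$, if $\xi<0$;
\item $(X_{(\lceil k/2\rceil)}-X_{(k)})^{-1}\mathcal A_n\inP\{(t,1/\log2):t\ge0\}$, if $\xi=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The height of the line in (iii) is printed as $1$ in \citet{GR10}. That value corresponds to using $\lceil k/e\rceil$ in place of $\lceil k/2\rceil$, as in \citet{DG16}.
\end{remark}

\begin{proof}
After a translation by $(-1,0)$ in case (i), each statement has the form $\lambda_n\cP_n\inP\lambda\cL_\xi$. Here $\lambda_n$ is $\sigma_n/X_{(k)}$, $1/Z_1$ or $1/Z_{\lceil k/2\rceil}$, and $\lambda$ is $\gamma$, $-\gamma$ or $1/\log2$, respectively.

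Suppose this convergence holds. The limit has points with positive ordinate, so $\lambda_n>0$ w.h.p. Then $(0,\lambda_n)$ is a point of $\lambda_n\cP_n$ with least coordinate sum, so $\lambda_n$ is bounded in probability. The only point of $\lambda\cL_\xi$ on the vertical axis is $(0,\lambda)$. Hence $\lambda_n\inP\lambda$ and $\cP_n\inP\cL_\xi$, and Theorem \ref{thm:main}(ii) applies.

Conversely, let $F\in\MDA(\xi)$. The limits for $\hat g_n$, $z_n$ and $\sigma_n/c_n$ in the proof of Theorem \ref{thm:main}(i) give $\lambda_n\inP\lambda$. Here we use $c_n\sim\gamma b_n$ in case (i) and the last part of \eqref{eq:three} in case (ii).
\end{proof}

\subsection{Arbitrary limits}
We now allow the limit to be any random closed set. We assume that the atoms of $F$ are negligible in the tail:
\begin{equation}\label{eq:A}
F\text{ has no atom at }x_F,\quad\text{and}\quad\bar F(x-)/\bar F(x)\to1\text{ as }x\uparrow x_F.
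\end{equation}
This holds for every continuous $F$, and for every $F$ in a maximal domain of attraction.

\begin{theorem}\label{thm:class}
Assume \eqref{eq:T} and \eqref{eq:A}, and let $k$ be nondecreasing. If $\cP_n\Rightarrow\cP$ in $\cF$, then one of the following holds:
\begin{enumerate}[(i)]
\item there is a constant $\xi<1$ such that $\cP=\cL_\xi$ a.s.\ and $F\in\MDA(\xi)$;
\item $\cP=\{0\}\times[1,\infty)$ a.s.;
\item $\cP\subset\{(x,1-x):0\le x\le1\}$ a.s., and $x_F<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:examples}
Both boundary cases occur for iid data. If $F\in\MDA(\xi)$ with $\xi\ge1$, then $\sigma_n/X_{(k)}\inP\infty$ by Fatou's lemma. So $H_n(x)\inP0$ for $x>0$, and Lemma \ref{lem:ident} below gives (ii). For (iii), take $Q(s)=1-e^{1-1/s}$ and $k=\lfloor\sqrt n\rfloor$. The ratios $(1-X_{(k-j)})/(1-X_{(k)})$ converge jointly to $e^{-\Gamma_j}$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process. The limit is then random: it consists of the points $(1-e^{-\Gamma_j},e^{-\Gamma_j})$ and the two ends of the segment.

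Condition \eqref{eq:A} cannot be dropped. Let $P[J\ge j]=2^{-j}$ for $j=0,1,\dots$. Given $J=j$, let $X$ be uniform on $(j,j+1)$ with probability $2^{-3j/4}$, and let $X=j$ otherwise. Take $k=\lfloor\sqrt n\rfloor$. The $k$th smallest of $n$ uniform variables has density $O(n/\sqrt k)$, and the set of $s\in[k/(2n),2k/n]$ with $Q(s)\notin\mathbb Z$ has measure $O(k^{1/4}/n)$. So $X_{(k)}$ is an integer w.h.p. The excesses over it are asymptotically geometric with mean $2$, but each fixed interval of excesses contains at least of order $k^{1/4}$ observations. Hence $2\cP_n$ converges to the closure of the sawtooth $\{(x,2-x+\lfloor x\rfloor):x\ge0\}$.
\end{remark}

For the proof, let $\cH$ be the set of nonincreasing right continuous functions $H:[0,\infty)\to[0,1]$ with $\int H\le1$. Give it the topology of convergence at continuity points in $(0,\infty)$. By Helly's theorem and Fatou's lemma, $\cH$ is a compact metrizable space. Convergence in $\cH$ implies convergence of the quantile functions
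\[
q_H(s)=\inf\{x\ge0:H(x)\le s\}
\]
at continuity points $s\in(0,1)$ of the limit.

Let $\cK_\epsilon$ be the closure in $\cF\times\cH$ of the set of pairs $(\cP_n,H_n)$ arising from data sets for which $\sigma_n>0$ and no jump of $H_n$ exceeds $\epsilon$. Put $\cK=\bigcap_{\epsilon>0}\cK_\epsilon$.

\begin{lemma}\label{lem:ident}
If $(A,H)$ and $(A,\tilde H)$ belong to $\cK$, then $H=\tilde H$. If $(A,0)\in\cK$, then $A=\{0\}\times[1,\infty)$.
\end{lemma}

\begin{proof}
Take data sets with $(\cP_n,H_n)\to(A,H)$ and with the largest jump of $H_n$ tending to $0$. Put $I(x)=1-\int_0^xH$, $r=\inf\{x:H(x)=0\}$ and
\[
w_A(x)=\sup\{x'+y':(x',y')\in A,\ x'\le x\}.
\]
We have $I_n\to I$, and $I>0$ on $[0,r)$.

Let $x\in(0,r)$ be a continuity point of $H$. Then $w_n(x)\to w(x):=x+I(x)/H(x)$. The rightmost point of $\cP_n$ with abscissa at most $x$ has coordinate sum $w_n(x)$. These points stay bounded, so $w_A(x)\ge w(x)$. Monotonicity of $w_n$ gives $w_A(x)\le w(x')$ for continuity points $x'\in(x,r)$. Thus
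\begin{equation}\label{eq:wA}
w_A(x)=x+I(x)/H(x)<\infty .
\end{equation}
As in \eqref{eq:inv}, it follows that $A$ determines $H$ on $[0,r)$. So $H=\tilde H$ on $[0,r\wedge\tilde r)$, and it remains to exclude $r<\tilde r$.

If $r<\tilde r$, then $I(r)=\tilde I(r)>0$. Choose a continuity point $x\in(r,\tilde r)$ of $\tilde H$, and let $0<s<1$. We have $H_n(0)=1$ and $H_n(x)\to0$, and the jumps of $H_n$ are small. So there are $Z_{i_n}\in[0,x]$ with $H_n(Z_{i_n})\to s$. By \eqref{eq:inv}, the corresponding ordinates have all their limit points in $[I(r)/s,1/s]$. Hence $w_A(x)\ge I(r)/s$ for every $s$. This contradicts \eqref{eq:wA} for $\tilde H$.

If $H\equiv0$, then $I\equiv1$, and the same points converge to $(0,1/s)$. Also $w_n\ge1$, and $w_n(x)\to\infty$ for every $x>0$. This identifies $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Step 3 below is a self-similarity argument of the kind used by \citet{BdH74} for residual life times. Before using it we must show that no part of the mean of $H_n$ escapes to infinity.

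\emph{Step 1: $H_n$ converges weakly.} By \eqref{eq:A}, the largest jump of $\tau_n\wedge2$ tends to $0$. By \eqref{eq:T}, the same holds in probability for $T_n\wedge2$. Since $T_n(X_{(k)}-)\ge1>\theta_n$, we get $\theta_n\inP1$. So $\sigma_n>0$ w.h.p., the largest jump of $H_n$ tends to $0$ in probability, and
\begin{equation}\label{eq:star}
\delta_n:=\sup_{x\ge0}\big|H_n(x)-\tau_n(X_{(k)}+\sigma_nx)\big|\inP0 .
\end{equation}
Write $q_n=q_{H_n}$, so that $q_n(1)=0$. For fixed $0<\epsilon<s\le1$ we have w.h.p.
\begin{equation}\label{eq:sand}
Q\big((s+\epsilon)k/n\big)\le X_{(k)}+\sigma_nq_n(s)\le Q\big((s-\epsilon)k/n\big).
\end{equation}
Indeed, $\tau_n\le s+\delta_n$ at the middle point, and w.h.p.\ $T_n\le s-\epsilon+\rho_n\le s\theta_n$ at the right hand point.

Every weak subsequential limit of $(\cP_n,H_n)$ is concentrated on the compact set $\cK$. By Lemma \ref{lem:ident}, the projection $\cK\to\cF$ is a homeomorphism onto its image. So the limit law is determined by the law of $\cP$, and $(\cP_n,H_n)\Rightarrow(\cP,H)$ for a random $H\in\cH$. If $H\equiv0$ a.s., the lemma gives (ii). From now on we assume $P[H\not\equiv0]>0$.

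\emph{Step 2: $\int H=1$ a.s.} The set $\{h\in\cH:h(\delta)>\delta\}$ is open. So there is $\delta\in(0,1)$ with $\liminf P[H_n(\delta)>\delta]>0$. Put
\[
c=\delta/4,\qquad B=1/(c\delta),\qquad L=\lceil2B\rceil,\qquad d(t)=Q(ct)-Q(t).
\]
For small $t$ let $n=n(t/2)$, so that $2\bar F/t\le\tau_n\le3\bar F/t$ by \eqref{eq:nt}. Fix an outcome with $H_n(\delta)>\delta$ and $\delta_n\le c^{L+1}$. Then $\tau_n(X_{(k)})\le2$ and $\tau_n(X_{(k)}+\delta\sigma_n)>3c$. Hence $Q(t)\le X_{(k)}$ and $Q(ct)>X_{(k)}+\delta\sigma_n$, and therefore $d(t)>\delta\sigma_n>0$.

If $1\le l\le L$ and $X_{(k)}+\sigma_nx\in[Q(c^lt),Q(c^{l+1}t))$, then $\tau_n>2c^{l+1}$ at this point, so $H_n(x)>c^{l+1}$. As $\int H_n=1$, we obtain $\sum_{l=1}^Lc^{l+1}d(c^lt)\le\sigma_n$. With $D(t)=t\,d(t)$, this gives the nonrandom inequality
\[
\sum_{l=1}^LD(c^lt)\le B\,D(t)\qquad\text{for all small }t.
\]
In particular $D(c^lt)\le D(t)/2$ for some $1\le l\le L$. Iterating, we find $0=l_0<l_1<\cdots$ with $l_{i+1}-l_i\le L$ and $D(c^{l_i}t)\le2^{-i}D(t)$. Consequently
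\[
\int_{Q(c^{jL+1}t)}^\infty\bar F\le\sum_{l>jL}D(c^lt)\le\sum_{i\ge j}\ \sum_{l_i<l\le l_{i+1}}D(c^lt)\le2^{1-j}B\,D(t).
\]
So for each $\epsilon>0$ there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:UI}
\int_{Q(\eta t)}^\infty\bar F\le\epsilon\,t\,d(t)\qquad\text{for all small }t.
\end{equation}

Now let $n\to\infty$ through all integers and take $t=k/(2n)$. To the left of $Q(\eta t)$ we have $\tau_n>\eta/2$. So \eqref{eq:star} and $\int H_n=1$ give $Q(\eta t)-X_{(k)}\le4\sigma_n/\eta$ w.h.p. The same holds with $c$ in place of $\eta$. Since $X_{(k)}\le Q(t)$ w.h.p., it follows that $d(t)\le4\sigma_n/c$ w.h.p. Therefore, w.h.p.,
\[
1-\int_0^{4/\eta}H_n\le\frac1{\theta_n\sigma_n}\int_{Q(\eta t)}^\infty T_n\le\frac8{c\,d(t)}\int_{Q(\eta t)}^\infty T_n .
\]
By \eqref{eq:UI}, the last expression has mean at most $4\epsilon/c$. The left side is a bounded continuous function of $H_n$. Hence $E[1-\int_0^\infty H]\le4\epsilon/c$, and $\epsilon$ is arbitrary.

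\emph{Step 3: if $P[H\ne1_{[0,1)}]>0$, then (i) holds.} Choose $h$ in the support of the law of $H$ with $\int h=1$ and $h\ne1_{[0,1)}$. Its quantile function $q$ is right continuous and is not constant on $(0,1)$. We can select outcomes, one for each large $n$, along which $H_n\to h$ and $\delta_n\to0$. Let $u_n$ and $v_n$ be the values of $X_{(k)}$ and $\sigma_n$ at these outcomes. These are nonrandom numbers with $\tau_n(u_n)\to1$ and $\tau_n(u_n+v_nx)\to h(x)$ at continuity points $x>0$. By inversion,
\begin{equation}\label{eq:q}
\big(Q(sk/n)-u_n\big)/v_n\to q(s)
\end{equation}
at continuity points $s\in(0,1)$ of $q$.

Put $\lambda(s)=\int_0^1q(st)\,dt-q(s)$. There is $s_0<1$ such that $q(s)<q(0+)$, and hence $\lambda(s)>0$, for $s_0<s<1$. Fix a continuity point $s$ in this range and let $n'=n(sk_n/n)$. Apply \eqref{eq:sand} to the sample of size $n'$, at the levels $t$ and $1$. Together with \eqref{eq:nt} and \eqref{eq:q}, this gives
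\[
\frac{\sigma_{n'}}{v_n}\,q_{n'}(t)\inP q(st)-q(s)
\]
for all but countably many $t\in(0,1)$.

Along a subsequence, $(\sigma_{n'}/v_n,H_{n'})\Rightarrow(\Lambda,H)$ in $[0,\infty]\times\cH$. Both $q_H(t)$ and $q(st)-q(s)$ are finite, and both are positive for small $t$. So $0<\Lambda<\infty$ a.s., and $\Lambda q_H(t)=q(st)-q(s)$ for almost every $t$. By Step 2, $\int_0^1q_H=1$, so $\Lambda=\lambda(s)$. Thus $H$ is a.s.\ constant, and it must equal $h$. By right continuity,
\[
q(st)=q(s)+\lambda(s)q(t)\qquad\text{for all }s_0<s<1,\ 0<t<1.
\]

Substituting this in the definition of $\lambda$ gives $\lambda(st)=\lambda(s)\lambda(t)$ for the same $s$ and $t$. Every number in $(0,1)$ is a finite product of numbers in $(s_0,1)$. So $\lambda$ is positive, measurable and multiplicative on $(0,1)$, and $\lambda(s)=s^{-\xi}$ for some real $\xi$.

The function $W(s)=s^{-1}\int_0^sq=q(s)+\lambda(s)$ is locally absolutely continuous, with $-sW'(s)=\lambda(s)$ a.e.\ and $W(1-)=1$. Hence $W(s)=1+\phi_\xi(1/s)$ and $q(s)=(1-\xi)\phi_\xi(1/s)$. Since $q$ is nonincreasing and not constant, $\xi<1$. So $h=h_\xi$, and \eqref{eq:Hconv} holds. The proof of Theorem \ref{thm:main}(ii) gives $F\in\MDA(\xi)$, and Theorem \ref{thm:main}(i) gives $\cP=\cL_\xi$.

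\emph{Step 4: if $H=1_{[0,1)}$ a.s., then (iii) holds.} Now $q_n(s)\inP1$ for $0<s<1$. Redefine $d(t)=Q(t/4)-Q(t)$. By \eqref{eq:sand}, whenever $t\sim2k/n$ we have $Q(t)\le X_{(k)}$ w.h.p.\ and
\begin{equation}\label{eq:deg}
\frac{Q(t/4)-X_{(k)}}{\sigma_n}\inP1,\qquad\frac{d(t/4)}{\sigma_n}\inP0 .
\end{equation}
Taking $n=n(t/2)$ shows that $d(t/4)/d(t)\to0$ as $t\downarrow0$. So for small $t$,
\[
x_F-Q(t/4)=\sum_{l\ge1}d(4^{-l}t)\le2d(t/4)<\infty.
\]
Taking $t=2k/n$ in \eqref{eq:deg} now gives $Z_1\le(x_F-X_{(k)})/\sigma_n\inP1$. Every $(x,y)\in\cP_n$ satisfies $x,y\ge0$ and $1\le x+y\le Z_1$, and (iii) follows.
\end{proof}

\subsection{Almost sure convergence}
We return to the setting of \eqref{eq:GR}.

\begin{theorem}\label{thm:as}
Let $(X_n)$ be iid with $\bar F\in RV_{-1/\xi}$, $0<\xi<1$, and let $k$ be nondecreasing. Then $\cS_n\to\cS$ almost surely if and only if
\begin{equation}\label{eq:series}
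\sum_n\bar F\big(k_n\,b(n/k_n)\big)<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For the Pareto distribution the series is $\sum_n n^{-1}k_n^{-1/\gamma}$. With $k_n\sim(\log n)^\vartheta$, the plot therefore converges almost surely exactly when $\vartheta$ exceeds the slope $\gamma$. The Hill estimator needs only $k_n/\log\log n\to\infty$ \citep{DHM88}. The closest earlier work we know is \citet{EHM88}, on the almost sure stability of sums of upper order statistics.
\end{remark}

\begin{proof}
Put $\alpha=1/\xi$, $b_n=b(n/k_n)$ and $\beta_n=k_nb_n$. By regular variation, the convergence of $\sum\bar F(K\beta_n)$ does not depend on $K>0$.

\emph{Sufficiency.} The proof of Theorem \ref{thm:main}(i), with $c_n=\gamma b_n$, applies path by path once we know that almost surely
\begin{equation}\label{eq:as}
T_n(b_nx)\to x^{-\alpha}\ \ (x>0),\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{\beta_n}\sum_{i=1}^nX_i1_{[X_i>Kb_n]}=0 .
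\end{equation}
It then gives $\cP_n\to\cL_\xi$ and $\sigma_n/X_{(k)}\to\gamma$, hence $\cS_n\to\cS$.

By Potter's bounds, $\bar F(\beta_n)\ge c/(nk_n^\alpha)$ for large $n$. So \eqref{eq:series} and monotonicity give
\[
k_n^{-\alpha}\log n\le\sum_{j\le n}\frac1{jk_j^\alpha}=O(1).
\]
Fix $\lambda\in(1,2]$ and split the integers into the blocks
\[
\{n:\lambda^j\le n<\lambda^{j+1},\ \lambda^l\le k_n<\lambda^{l+1}\},\qquad j,l\ge0.
\]
For each $l$, only $O(\lambda^{l\alpha})$ blocks are nonempty. For a nonempty block, let $n'$ and $n''$ be its first and last elements, and put $\kappa=k_{n'}$ and $u=b_{n'}$. Then $\sum\kappa^{-\alpha-1}<\infty$, where the sum runs over the nonempty blocks. So events indexed by blocks and having probabilities $O(\kappa^{-\alpha-1})$ occur only finitely often. Since $\xi<1$, we have $1/\lambda\le b_n/u\le\lambda$ throughout all but finitely many blocks.

For $n$ in such a block, $N_{n'}(\lambda ux)\le N_n(b_nx)\le N_{n''}(ux/\lambda)$. The outer terms are binomial with means of order $\kappa$. By Chernoff's bound, their ratios to their means tend to $1$ a.s. Hence all limit points of $x^\alpha T_n(b_nx)$ lie in $[\lambda^{-\alpha-1},\lambda^{\alpha+1}]$. Letting $\lambda\downarrow1$ and using monotonicity in $x$ proves the first part of \eqref{eq:as}.

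For the second part, the Borel--Cantelli lemma gives $X_n^+/\beta_n\to0$ a.s. For large $j\le n$, Potter's bounds give $\beta_j\le k_jb(n/k_j)\le2\beta_n$. As $\beta_n\to\infty$, it follows that $X_{(1)}/\beta_n\to0$ a.s.

Take $\lambda=2$, $K\ge1$, $\epsilon>0$, $\eta\in(0,1)$ and $1<p<\min(\alpha,2)$. For a given block put
\[
Y_i=\frac{X_i}{\kappa u}1_{[Ku<X_i\le\eta\kappa u]},\qquad i\le n''.
\]
By Karamata's theorem there is a constant $C$, not depending on $K$, such that for all but finitely many blocks
\[
\sum_i EY_i\le CK^{1-\alpha},\qquad\sum_i EY_i^2\le\sum_i EY_i^p\le C\kappa^{1-p}.
\]
Since $0\le Y_i\le\eta$, the inequality of \citet{B62} gives
\[
P\Big[\sum_i(Y_i-EY_i)>\epsilon\Big]\le\Big(\frac{e\sum_i EY_i^2}{\epsilon\eta}\Big)^{\epsilon/\eta}=O\big(\kappa^{-(p-1)\epsilon/\eta}\big).
\]
Choose $\eta$ so that $(p-1)\epsilon/\eta\ge\alpha+1$. Then a.s., for all large $n$, the block containing $n$ satisfies $\sum_i Y_i\le CK^{1-\alpha}+\epsilon$. Also $X_{(1)}\le\eta\kappa u$ for all large $n$, because $\kappa u/2\le\beta_n\le4\kappa u$. Therefore
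\[
\limsup_{n\to\infty}\frac1{\beta_n}\sum_{i=1}^nX_i1_{[X_i>2Kb_n]}\le2(CK^{1-\alpha}+\epsilon)\qquad\text{a.s.},
\]
and \eqref{eq:as} follows.

\emph{Necessity.} Suppose the series diverges, and fix $K>2\gamma+1$. The independent events $A_n=[X_n>K\beta_n]$ occur infinitely often a.s. The event $B_n=[N_{n-1}(2b_n)\le k_n-2]$ is independent of $(A_j)_{j\ge n}$, and $P(B_n)\to1$. The standard decomposition according to the last $A_n$ that occurs gives
\[
P\Big(\bigcup_{n=n_1}^{n_2}A_n\cap B_n\Big)\ge\inf_{n\ge n_1}P(B_n)\cdot P\Big(\bigcup_{n=n_1}^{n_2}A_n\Big).
\]
So $A_n\cap B_n$ occurs infinitely often a.s. On this event $X_{(k)}\le2b_n$ and $\sigma_n\ge(X_n-X_{(k)})/k\ge(K-1)b_n$. Since $X_{(k)}>0$ eventually, $\limsup\sigma_n/X_{(k)}>\gamma$ a.s. But $\cS_n\to\cS$ implies $\sigma_n/X_{(k)}\to\gamma$, as in the proof of Corollary \ref{cor:GR}.
\end{proof}

\section{The Least Squares Slope}\label{sec:LS}

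For the QQ plot of heavy tailed data, the least squares slope is consistent \citep{KR96,DR08}. For the ME plot the answer depends on $\xi$ and on how many top points are omitted. Let $m=m_n\ge2$ satisfy $\limsup m/k<1$. Let $\hat\gamma_n$ be the slope of the least squares line through the points $(X_{(i)},\hat M(X_{(i)}))$, $m\le i\le k$, where $\hat M$ is still computed from all the data. As before, $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process.

\begin{theorem}\label{thm:LS}
Let $(X_n)$ be iid with $F\in\MDA(\xi)$.
\begin{enumerate}[(i)]
\item If $\xi\le1/2$, or if $\xi<1$ and $m\to\infty$, then $\hat\gamma_n\inP\gamma$.
\item If $\xi>1/2$ and $m$ is constant, then
\[
\hat\gamma_n\Rightarrow R_m:=\frac{\sum_{i\ge m}\Gamma_i^{-\xi}\,(i-1)^{-1}\sum_{j<i}\Gamma_j^{-\xi}}{\sum_{i\ge m}\Gamma_i^{-2\xi}}-1,
\]
and $R_m$ has a continuous distribution.
\end{enumerate}
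For $\xi<1$, the estimator $\hat\gamma_n/(1+\hat\gamma_n)$ is therefore consistent for $\xi$ if and only if $\xi\le1/2$ or $m\to\infty$.
\end{theorem}

\begin{remark}
For $1/2<\xi<1$, the untrimmed plot converges to the correct line while its fitted slope has a random limit. The Fell topology does not see the few largest observations, and these dominate the sums of squares. The boundary case $\xi=1/2$ is consistent even if the variance is infinite. No rate is imposed on $m\to\infty$.
\end{remark}

\begin{proof}
For each $n$ we may take $X_{(i)}=b(t_i)$ with $t_i=\Gamma_{n+1}/\Gamma_i$. We fix a path with $\Gamma_i/i\to1$ and prove convergence along it. Constants may depend on the path. Note that $t_k\sim n/k\to\infty$. Write $x_i=X_{(i)}$, $\nu_i=N_n(x_i)\le i-1$ and
\[
y_i=\hat M(x_i)=\frac1{\nu_i}\sum_{j<i}(x_j-x_i).
\]

(i) Put $A=a(t_k)$, $z_i=x_i-x_k$ and $e_i=y_i-A/(1-\xi)-\gamma z_i$. We first show that for each $\epsilon>0$ there is $B$ such that, for all large $n$,
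\begin{equation}\label{eq:res}
|e_i|\le\epsilon(A+z_i),\qquad B\le i\le k.
\end{equation}

Choose $\max(\xi,0)<p<1$. By \eqref{eq:unif}, there are $\eta_n\to0$ with
\[
\Big|\frac{x_j-x_i}{a(t_i)}-\phi_\xi(\Gamma_i/\Gamma_j)\Big|\le\eta_n(i/j)^p,\qquad j<i\le k.
\]
Taking $j=\lfloor si\rfloor$ with $s<1$ shows that $\nu_i\ge\lfloor si\rfloor$ for large $i$ and $n$, so $\nu_i/i\to1$. Also $i^{-1}\sum_{j<i}(i/j)^p\le1/(1-p)$, and $i^{-1}\sum_{j<i}\phi_\xi(\Gamma_i/\Gamma_j)\to1/(1-\xi)$ by dominated convergence. Hence
\begin{equation}\label{eq:ya}
y_i/a(t_i)\to1/(1-\xi)\qquad\text{as }i,n\to\infty\text{ with }i\le k.
\end{equation}

Next we claim that, as $t\to\infty$ and uniformly in $x\ge1$,
\begin{equation}\label{eq:chain}
a(tx)-a(t)-\xi\big(b(tx)-b(t)\big)=o\big(a(t)+b(tx)-b(t)\big).
\end{equation}
For $1\le x\le2$, the left side is uniformly $o(a(t))$, by \eqref{eq:unif} and $a\in RV_\xi$. For $2^J\le x<2^{J+1}$, telescoping shows that it is $o\big(\sum_{j=0}^Ja(2^jt)\big)$. Since $a(2^jt)\le C\big(b(2^jt)-b(2^{j-1}t)\big)$ for $j\ge1$ and large $t$, \eqref{eq:chain} follows. Now \eqref{eq:ya}, and \eqref{eq:chain} with $t=t_k$ and $tx=t_i$, give \eqref{eq:res}.

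Let $\bar z$ be the mean of $z_m,\dots,z_k$, and put
\[
V_n=\sum_{i=m}^k(z_i-\bar z)^2,\qquad W_n=\sum_{i=m}^k(A+z_i)^2 .
\]
For $0<s<1$ we have $z_{\lceil sk\rceil}/A\to\phi_\xi(1/s)$, which is strictly decreasing in $s$. Since $\limsup m/k<1$, it follows that $V_n\ge ckA^2$ for some $c>0$ and all large $n$. It also follows that a median $z^*$ of $z_m,\dots,z_k$ is $O(A)$. A median is within one standard deviation of the mean, so $\sum_{i=m}^k(z_i-z^*)^2\le2V_n$. Hence $W_n\le2k(A+z^*)^2+4V_n\le CV_n$.

We have $\hat\gamma_n-\gamma=V_n^{-1}\sum_{i=m}^k(z_i-\bar z)e_i$. The Cauchy--Schwarz inequality and \eqref{eq:res} give
\[
(\hat\gamma_n-\gamma)^2\le\frac C{W_n}\sum_{i=m}^ke_i^2\le C\epsilon^2+\frac C{W_n}\sum_{m\le i<B}e_i^2 .
\]
If $m\to\infty$, the last sum is eventually empty and we are done.

Otherwise, note that $0\le y_i\le z_1$, so $|e_i|=O(A+z_1)$. It is then enough to show that $(A+z_1)^2/W_n\to0$ along those $n$ for which $m<B$. If $\xi<1/2$, take $p<1/2$ in \eqref{eq:unif}. Then $z_1=O(Ak^p)$, while $W_n\ge(k-B)A^2$. If $\xi=1/2$, then $A$ and $x_k$ are $o(x_1)$, so $(A+z_i)/(A+z_1)\to(\Gamma_1/\Gamma_i)^{1/2}$ for each fixed $i$. By Fatou's lemma,
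\[
\liminf\frac{W_n}{(A+z_1)^2}\ge\sum_{i\ge B}\frac{\Gamma_1}{\Gamma_i}=\infty .
\]

(ii) Since $b\in RV_\xi$, for each fixed $i\ge2$ we have
\[
\frac{x_i}{b(\Gamma_{n+1})}\to\Gamma_i^{-\xi},\qquad
\frac{y_i}{b(\Gamma_{n+1})}\to\frac1{i-1}\sum_{j<i}\Gamma_j^{-\xi}-\Gamma_i^{-\xi}.
\]
Fix $1/2<p<\min(\xi,1)$. For large $n$, Potter's bounds give $0<x_i\le Cb(\Gamma_{n+1})i^{-p}$ for all $i\le k$. Since $\inf_{i\ge2}\Gamma_i/\Gamma_{\lfloor i/2\rfloor}>1$, we also have $\nu_i\ge\lfloor i/2\rfloor$ for $2\le i\le k$ and large $n$. So $y_i$ is at most the mean of $x_1,\dots,x_{\lfloor i/2\rfloor}$, and it obeys a bound of the same form. Now
\[
\hat\gamma_n=\frac{\sum x_iy_i-(k-m+1)^{-1}\sum x_i\sum y_i}{\sum x_i^2-(k-m+1)^{-1}(\sum x_i)^2},
\]
with sums over $m\le i\le k$. Divide numerator and denominator by $b(\Gamma_{n+1})^2$. The two centering terms become $O(k^{1-2p})\to0$, and dominated convergence gives $\hat\gamma_n\to R_m$.

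Given $(\Gamma_i)_{i\ge2}$, the variable $\Gamma_1$ is uniform on $(0,\Gamma_2)$, and $R_m$ is strictly decreasing in $\Gamma_1$. So $R_m$ has no atoms.

Finally, if $m\not\to\infty$, then $m$ is constant along a subsequence, and the proof of (ii) applies along it. This gives the last assertion.
\end{proof}

\section{Conclusion}
These results bear on the use of the ME plot as follows.
\begin{itemize}
\item Convergence to a line with slope in $(-1,\infty)$ is equivalent to the domain of attraction condition with $\xi<1$. A finite mean is a consequence of this convergence and need not be assumed.
\item For continuous data and a common scale on the two axes, the plot has no curved limit. Heavy ties can produce a limit which is not linear.
\item Omitting a growing number of top points makes the fitted slope consistent for all $\xi<1$. This is necessary exactly when $\xi>1/2$.
\end{itemize}
We have not determined which distributions lead to the two boundary cases of Theorem \ref{thm:class}, nor the almost sure criterion for $\xi\le0$. Theorems \ref{thm:as} and \ref{thm:LS} are proved only for independent data.

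\end{document}
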